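# Gibbs fields with finite contexts realize every ergodic field of positive entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference for a random field often assumes that the law of one symbol given the others is positive, continuous, and determined by an almost surely finite context. We prove that every stationary ergodic field on $\mathbb Z^d$ with finite alphabet and positive entropy acquires these three properties after an invertible stationary recoding that changes an arbitrarily small fraction of its symbols. The recoded field is moreover the only stationary Gibbs measure of its potential. Such fields are therefore dense in Ornstein's $\bar d$ distance, and they realize every ergodic $\mathbb Z^d$-action of finite positive entropy. We also prove that on this class every consistently estimable isomorphism invariant is a function of the entropy, and that the law has no $\bar d$-consistent estimator.

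**Keywords:** context tree, variable neighborhood random field, Gibbs measure, consistent estimation, weak Pinsker property.

## 1. Introduction

This paper asks how much is excluded by assuming that a stationary ergodic process, or random field, has finite contexts and regular conditional probabilities. Informally, the context of a site is the part of the surrounding configuration that must be inspected to know the conditional law of its symbol. Contexts are bounded in a Markov field. In a variable neighborhood field they are finite, with a size that depends on the configuration.

Contexts in the past of a process go back to Rissanen (1983). For fields, Csiszár and Talata (2006) estimate the neighborhood of a Markov field, and Löcherbach and Orlandi (2011) estimate the radius of a variable one. Both assume positive conditional probabilities. Positivity and continuity together form the Gibbs property, which fails for many natural fields (van Enter, Fernández and Sokal, 1993). Gallo and Leonardi (2015) studied context trees under ergodicity alone, and showed that they admit lower confidence bounds but no upper ones. Their negative results rest on the density of finite trees in the weak topology.

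Weak approximation preserves only short-range statistics. A more demanding question is whether the realization itself can be made to obey the model by changing few symbols, and whether this can be done without losing information. For bounded contexts the answer is no. In dimension one, a positive Markov chain is isomorphic to an i.i.d. process, and so is every $\bar d$-limit of such chains (Ornstein, 1974).

We show that for almost surely finite contexts the answer is yes, in every dimension and for every ergodic field of positive entropy. The resulting field is Gibbs and has no other stationary phase. We then show that the theorem of Ornstein and Weiss (2007), by which entropy is the only estimable invariant of ergodic processes, persists under all these assumptions. Gutman and Hochman (2008) treat other restricted classes.

Two lines of earlier work are closest.

* Every ergodic measure is an equilibrium state of some continuous function (Ruelle, 1978; Israel and Phelps, 1984), but this gives no control of conditional probabilities. Israel (1979) used the Bishop–Phelps theorem to produce Gibbs states with long-range order. Our use of Ekeland's principle descends from his method.
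* Kalikow (1990) and Kalikow, Katznelson and Weiss (1992) realized certain systems as factors of chains that depend continuously on the past. Kalikow (2012) obtained isomorphisms on an infinite alphabet under the weak Pinsker property, which Austin (2018) later proved in general. We follow Kalikow in using an independent factor as noise through which the rest of the system is recorded.

The latter constructions use the direction of time, whereas our contexts surround the site, also when $d=1$. Neither kind of continuity implies the other (Fernández, Gallo and Maillard, 2011; Bissacot et al., 2018). To our knowledge, the realization theorem below is new in every dimension, even without the requirements of finite contexts and few changes.

Section 2 states the results, Section 3 describes the construction, and Section 4 contains the proofs.

## 2. Definitions and results

### 2.1. Stationary fields and codings

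Fix $d\ge1$ and an alphabet $A=\{0,\dots,|A|-1\}$, with $|A|\ge2$ and addition modulo $|A|$. Let $\Omega=A^{\mathbb Z^d}$, with shifts $\sigma^t$. Write $|t|$ for the maximum norm and $\Lambda_k=\{0,\dots,k-1\}^d$.

A *field* is a stationary random field with a finite alphabet. Fields considered together are jointly stationary. A *noise* is an i.i.d. family of uniform variables on $[0,1]$, indexed by $\mathbb Z^d$ and independent of the objects introduced before it.

A *coding* is a measurable map commuting with the shifts, and we use the same word for its output. It is *local* if its value at the origin depends on finitely many coordinates. Their number is denoted by $|\kappa|$ for a local coding $\kappa$. A coding is *invertible* if the input is almost surely a coding of the output, and the two fields are then *isomorphic*.

Let $h(Y)$ be the entropy per site, with natural logarithms, and put
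$$h(Y|W)=h(Y,W)-h(W),\qquad \rho(Y,Y')=\mathbb P(Y_0\ne Y_0').$$
The distance $\bar d$ between two laws is the minimum of $\rho$ over their stationary couplings. Let $D$ be a metric for weak convergence, and let $\mathcal P$ be the set of stationary ergodic laws on $\Omega$.

### 2.2. Contexts of a Gibbs field

A *potential* is a continuous function $f:\Omega\to\mathbb R$ such that
$$\|f\|=\sum_t\sup\{|f(y)-f(y')|:\ y,y'\text{ differ only at }t\}<\infty .$$
Potentials modulo constants form a Banach space, and $\sup f-\inf f\le\|f\|$.

A law is *Gibbs* for $f$ if, for every finite $\Lambda$, the conditional probability of $w\in A^\Lambda$ given $y_{\Lambda^c}$ is proportional to
$$\exp\sum_t\big[f(\sigma^t(wy_{\Lambda^c}))-f(\sigma^ty)\big].$$
For $\Lambda=\{0\}$ denote this probability by $\gamma(a|y)$. It is continuous in $y$ and at least $e^{-\|f\|}/|A|$. We call a field *$\theta$-positive* if all its one-site conditional probabilities are at least $\theta$.

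The *context radius* $R(y)\le\infty$ is the least $r$ such that $\gamma(\cdot|y')=\gamma(\cdot|y)$ whenever $y'=y$ on $\{0<|t|\le r\}$. The restriction of $y$ to this set is its *context*. The contexts are the leaves of a tree in which each generation adds one shell of sites.

**Definition 2.1.** The class $\mathcal G$ consists of the laws $Q\in\mathcal P$ such that

1. $Q$ is the only stationary Gibbs law of some potential;
2. $Q(R<\infty)=1$.

Our main result is the following.

**Theorem 2.2.** *Let $X$ be an ergodic field on $A$ with $h(X)>0$, and let $\varepsilon>0$. There is an invertible coding $Y$ of $X$, on the same alphabet, whose law belongs to $\mathcal G$ and which satisfies $\rho(X,Y)<\varepsilon$.*

The hypothesis is necessary, since every Gibbs law has positive entropy. By the finite generator theorem, an ergodic $\mathbb Z^d$-action is thus isomorphic to a member of $\mathcal G$, for some alphabet, if and only if its entropy is positive and finite. One cannot require $R<\infty$ everywhere, because compactness would then make the field Markov.

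**Corollary 2.3.** *The class $\mathcal G$ is $\bar d$-dense in $\mathcal P$.*

### 2.3. Consistent estimation

Let $J$ map $\mathcal G$ into a metric space. It is *consistently estimable* on $\mathcal G$ if there are statistics $J_k$ such that $J_k(Y_{\Lambda_k})\to J(Q)$ in probability under every $Q\in\mathcal G$. It is an *invariant* if it takes the same value on isomorphic laws.

**Theorem 2.4.** *An invariant that is consistently estimable on $\mathcal G$ is a function of the entropy.*

In particular, there is no consistent test on $\mathcal G$ for mixing, or for being isomorphic to an i.i.d. field.

**Theorem 2.5.** *No estimator of the law is consistent in $\bar d$ on $\mathcal G$.*

## 3. Construction of the recoding

We build the field and its potential together. At each stage the field is, up to isomorphism, the product of an i.i.d. field and a field $W$ of very small entropy. We record $W$ in slight biases at a sparse set of sites. Convex duality turns these biases into a small correction of the potential. Most sites are then shielded from all later corrections, which makes their contexts finite.

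### 3.1. Stable fields and reductions

A *shift of finite type* (SFT) is a set of configurations defined by finitely many forbidden patterns. For a continuous function $g$ on an SFT $\Sigma$ and a field $C$ in $\Sigma$, put
$$\Pi_g(C)=h(C)+\mathbb Eg(C),\qquad \operatorname{def}_g(C)=\sup_{C'}\Pi_g(C')-\Pi_g(C).$$
Define $\Pi_g(C|W)$ in the same way, using $h(C|W)$. A field with $\operatorname{def}_g(C)=0$ is an *equilibrium*.

Let $\mathsf d$ be a metric on the alphabet of $\Sigma$. We say that $C$ is *$(g,\mathsf d)$-stable* if
$$\Pi_g(C')\le\Pi_g(C)+\mathbb E\,\mathsf d(C_0,C_0')$$
for every field $C'$ in $\Sigma$ that is jointly stationary with $C$.

**Definition 3.1.** Let $f$ be a local function on an SFT $\Sigma$. A local coding $\kappa$ *reduces $f$ to $g$* if $\kappa(\Sigma)$ is an SFT, $g$ is a local function on it, and the following holds. There is a coding $L(x,\zeta)\in\kappa^{-1}(x)$, with $\zeta$ a noise, such that for all fields $Y$ in $\Sigma$ and all fields $W$,
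$$h(Y|\kappa Y,W)+\mathbb Ef(Y)\le\mathbb Eg(\kappa Y).\tag{3.1}$$
Equality holds if and only if, given $(\kappa Y,W)$, the field $Y$ has the law of $L(\kappa Y,\zeta)$.

We call $L(C,\zeta)$ the *lift* of $C$. Thus $\operatorname{def}_f(Y)\ge\operatorname{def}_g(\kappa Y)$, with equality exactly for lifts. Reductions compose, by the chain rule. If $\psi$ is local, then $\kappa$ also reduces $f+\psi\circ\kappa$ to $g+\psi$.

For a metric $\mathsf d$ on the alphabet of $\kappa(\Omega)$, put
$$\|\mathsf d\|=\sum_t\sup\{\mathsf d((\kappa y)_0,(\kappa y')_0):\ y,y'\text{ differ only at }t\}.$$
The triangle inequality gives $\mathsf d\le\|\mathsf d\|$.

### 3.2. Slots

Fix an integer $s\ge3$. A site $t$ is a *slot* of $y\in\Omega$ if
$$y_{t+u}=0\ \text{ for }|u|=1,\qquad y_{t+u}=1\ \text{ for }2\le|u|\le s.$$
Distinct slots are more than $s$ apart, since otherwise a neighbor of one would lie at a distance between $2$ and $s$ from the other. Hence slots have density at most $s^{-d}$. It also follows that changing the letters at slots neither destroys nor creates slots.

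Let $v=(2s+1,0,\dots,0)$. The *depth* of a slot $t$ is the supremum of the $k\ge0$ for which $t,t+v,\dots,t+kv$ are all slots. A function or coding is *blind* to some depths if it is unaffected by changing the letters at slots of those depths. For $k\ge1$ define the local coding
$$c_k(y)_t=\begin{cases}y_t&\text{if $t$ is a slot of depth }k,\\ *&\text{if $t$ is a slot of depth}>k,\\ \circ&\text{otherwise.}\end{cases}$$

Slots of depth $k$ will carry the information recorded at stage $k$. Slots of depth $0$ will serve to adjust the entropy. For $0<\beta<1$, put
$$q_\beta(a)=(1-\beta)\mathbf 1\{a=0\}+\beta/|A|,$$
$$\phi_\beta(y)=\mathbf 1\{0\text{ is a slot of depth }0\}\,\log\big(|A|\,q_\beta(y_0)\big).$$
The entropy $H(q_\beta)$ is continuous and strictly increasing in $\beta$.

**Lemma 3.2.** *Let $\kappa$ reduce $f$ on $\Omega$ to $g$, with $\kappa$ and $f$ blind to depth $k$.*

1. *If $k=0$, then $\kappa$ reduces $\phi_\beta+f$ to $g$. The new lift redraws the letters of depth $0$ independently from $q_\beta$.*
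2. *If $k\ge1$ and the set of slots of depth at least $k$ is a local coding of $\kappa y$, then $\kappa^+=(\kappa,c_k)$ reduces $f$ to*
$$g^+=g-\mathbf 1\{0\text{ is a slot of depth }k\}\log|A|.$$

### 3.3. Stages

We say that $Y$ is *Bernoulli over $W$* if $(W,Y)$ can be realized with $Y$ a coding of $W$ and a noise. Fix $0<h<\log|A|$.

**Definition 3.3.** A *stage* $n\ge1$ consists of the following.

1. A local potential $f_n$ and a reduction $\kappa_n$ of $f_n$ to a function $g_n$. Both $f_n$ and $\kappa_n$ are blind to depth $0$ and to depths above $n$, and $c_n$ is a component of $\kappa_n$.
2. A metric $\mathsf d_n$ and a $(g_n,\mathsf d_n)$-stable field $C^n$ in $\kappa_n(\Omega)$.
3. An ergodic field $W^n$ of positive entropy that is a coding of the $c_n$-component of $C^n$, and over which $C^n$ is Bernoulli.
4. A number $\beta_n\in(0,1)$ such that the lift $Y^n$ of $C^n$ for $\phi_{\beta_n}+f_n$ has entropy $h$.

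Let $O_n$ be the set of configurations in which the origin is not a slot of depth above $n$, and no change of the letter at the origin affects $\kappa_ny$. This set depends on finitely many coordinates.

**Proposition 3.4.** *Let $X$ be an ergodic field on $A$ with entropy $h$, and let $\varepsilon>0$. For some $s$ there is a stage $1$ in which $Y^1$ can be realized as an invertible coding of $X$ with $\rho(X,Y^1)<\varepsilon$.*

**Proposition 3.5.** *Given a stage $n$ and $\theta>0$, there is $\delta_n>0$ such that for every $\eta>0$ there is a stage $n+1$ with these properties.*

(a) *For some local $\psi$ we have $f_{n+1}=f_n+\psi\circ\kappa_n$, and*
$$\|\psi\circ\kappa_n\|\le2\|\mathsf d_n\|,\qquad\|\mathsf d_{n+1}\|<\eta,\qquad\|\phi_{\beta_{n+1}}-\phi_{\beta_n}\|<\eta.$$

(b) *Every field $V$ with $\operatorname{def}_{\phi_{\beta_n}+f_{n+1}}(V)\le\delta_n$ satisfies $D(V,Y^n)\le1/n$.*

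(c) *We have $\kappa_{n+1}=(\kappa'\circ\kappa_n,c_{n+1})$ with $\kappa'$ local. Every $\theta$-positive field gives $O_{n+1}$ probability at least $1-a_n$, where $a_n\to0$ is a sequence depending only on $d,s,\theta$.*

(d) *$Y^{n+1}$ can be realized as an invertible coding of $Y^n$ with $\rho(Y^n,Y^{n+1})<\eta$.*

*In place of* (d) *one may require:*

(d′) *$Y^{n+1}$ is isomorphic to a prescribed ergodic field $X'$ of entropy $h$.*

## 4. Proofs

### 4.1. Known results

We use the following standard facts.

* Entropy is affine and upper semicontinuous in the law, and $h(Y|W)$ is $\rho$-continuous in $Y$.
* We have $h(Y|W)=H(Y_0\mid Y_{<0},W)$, where $<$ is the lexicographic order.
* Two i.i.d. fields of equal entropy are isomorphic (Ornstein, 1974; Katznelson and Weiss, 1972).
* Rokhlin's lemma holds (same references). From a noise, or from an ergodic field of positive entropy, one can code disjoint translates of $\Lambda_k$ that cover any prescribed fraction less than $1$ of the sites. We call them a *tiling*.

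We also need two deeper theorems.

**(T1)** (Austin, 2018, including the version for amenable groups.) An ergodic field of positive entropy is isomorphic to a pair $(W,\xi)$ of independent fields, with $\xi$ i.i.d. and $h(W)$ arbitrarily small. Moving a small i.i.d. factor from $\xi$ to $W$, we may assume $h(W)>0$.

**(T2)** (Thouvenot, 1975.) Let $W$ be ergodic with positive entropy, and let $Y$ be Bernoulli over $W$. Then:

* $\sigma(W,Y)=\sigma(W,\xi)$ for an i.i.d. field $\xi$ independent of $W$;
* if ergodic pairs $(W,Y^j)$ converge to $(W,Y)$ in law and in entropy, there are stationary couplings $(W,Y,Y^j)$ with $\rho(Y,Y^j)\to0$.

These statements express that $Y$ is finitely determined relative to $W$. That property is closed under $\rho$-limits, so a continuous noise is allowed.

Thouvenot treats $d=1$, and the general case follows by the usual change of time. By Dye (1959), the orbits of $W$ are those of a single ergodic transformation with a finite generator. The same change of time applies to every extension of $W$. It preserves independent i.i.d. extensions, factors containing $W$, couplings over $W$, convergence in law and $\rho$. It also preserves entropy relative to $W$ (Rudolph and Weiss, 2000).

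### 4.2. From couplings to isomorphisms

The first lemma is a relative form of the density of isomorphisms among couplings, a viewpoint due to Burton and Rothstein (1977).

**Lemma 4.1.** *Let $W$ be ergodic with positive entropy. Let $Y,Y'$ be jointly stationary with $W$, each Bernoulli over $W$, with $h(Y|W)=h(Y'|W)$. For every $\eta>0$ there is $Y''$ such that $(W,Y'')$ has the law of $(W,Y')$ and*
$$\sigma(W,Y'')=\sigma(W,Y),\qquad\rho(Y,Y'')<\rho(Y,Y')+\eta.$$

*Proof.* By the change of time we may take $d=1$. By (T2), $\sigma(W,Y)=\sigma(W,\xi)$ and $\sigma(W,Y')=\sigma(W,\xi')$, where $\xi,\xi'$ are i.i.d. and can be given the same law. It suffices to find law-preserving invertible codings $(W,\xi)\mapsto(W,\xi'')$ such that $(W,\xi,\xi'')$ converges in law to $(W,\xi,\xi')$. We then apply to $(W,\xi'')$ the coding that produces $Y'$. Approximating it and the coding for $Y$ by local ones gives $\rho(Y,Y'')\to\rho(Y,Y')$.

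Fix $l$, and let $\nu$ be the law of $\xi_1^l$. Let $\lambda_w$ be the law of $(\xi_1^l,{\xi'}_1^l)$ given $W_1^l=w$. Both of its marginals are $\nu$.

For each empirical distribution $\tau$ of $m$ words of length $l$, choose an empirical distribution $\tau'$ of $m$ pairs that has both marginals equal to $\tau$ and is nearest to $\lambda_w$. Then $\tau'\to\lambda_w$ as $m\to\infty$ and $\tau\to\nu$. Indeed, one can round $(1-\delta)m\lambda_w$ down and complete the marginals with integers.

Take two copies of the set of sequences with distribution $\tau$, and join two sequences when their joint distribution is $\tau'$. This bipartite graph is regular and nonempty, so it has a perfect matching. Together these matchings define a permutation $\pi_{w,m}$ that preserves $\nu^{\otimes m}$.

Take a tiling coded from $W$ by intervals of length $Nl$, covering a fraction $1-o(1)$ as $N\to\infty$. By the strong form of Rokhlin's lemma, we may assume that the $W$-word on a tile has the law of $W_1^{Nl}$. Cut each tile into $N$ blocks. For each $w$, apply $\pi_{w,m}$ to the $\xi$-words in the $m$ blocks where $W$ reads $w$. Outside the tiles leave $\xi$ unchanged.

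This coding is invertible and preserves the law. The proportion of blocks with $m<\sqrt N$ tends to zero. By the law of large numbers, the law of $(W,\xi,\xi'')$ on a randomly chosen block tends to that of $(W,\xi,\xi')_1^l$. Finally let $l\to\infty$. ∎

### 4.3. Reductions

*Proof of Lemma 3.2.* Let $\bar Y$ be $Y$ with the letters of depth $k$ erased, and let $p$ be their density. Applying (3.1) after redrawing these letters uniformly gives
$$h(\bar Y|\kappa Y,W)+p\log|A|+\mathbb Ef(Y)\le\mathbb Eg(\kappa Y).\tag{4.1}$$
Equality forces $\bar Y$ to be conditionally the erased lift. Conversely, the erased lift gives equality, because erasing loses at most $p\log|A|$ of entropy.

For part 1, add to (4.1) the inequality
$$h(Y|\bar Y,W)+\mathbb E\big[\mathbf 1\{0\text{ is a slot of depth }0\}\log q_\beta(Y_0)\big]\le0.$$
This is an equality exactly when the erased letters are conditionally i.i.d. with law $q_\beta$.

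For part 2, replace $W$ by $(W,c_kY)$ in (4.1). The image of $\kappa^+$ is an SFT because the letters of depth $k$ are unconstrained. ∎

**Lemma 4.2.** *Let $\Sigma$ be an SFT whose symbols have a component $c$, and let $g$ be local. Suppose that $g$ and the forbidden patterns have radius at most $r$. Let a partition of $\mathbb Z^d$ into uniformly bounded cells be a local coding of $c$. Call a site interior if its $r$-ball lies in one cell, and let $\kappa'$ erase everything except $c$ at the interior sites. Then $\kappa'$ reduces $g$ to a local function.*

*When $c=c_n$, given $r'$ and $\theta$, the cells can be chosen so that under every $\theta$-positive field the $r'$-ball about the origin lies in one cell with probability at least $1-1/n$.*

*Proof.* An $r$-ball centered in one cell meets no interior site of another. Hence a fiber of $\kappa'$ is the product, over the cells, of their sets of admissible fillings. Its nonemptiness is a local condition, so the image is an SFT.

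Give a filling of a cell $K$ the weight $\exp\sum_{t\in K}g(\sigma^tx)$, and let $Z_K$ be the sum of these weights. The reduced function is $|K|^{-1}\log Z_K$, where $K$ is the cell of the origin. The lift fills the cells independently, proportionally to the weights.

Record each filling at the first site of its cell, and use the lexicographic formula for conditional entropy. Then (3.1) becomes nonnegativity of the relative entropy between the conditional law of a filling, given the earlier ones, and the normalized weights. Equality says that these laws coincide, which characterizes the lift.

To choose the cells we use Krieger's marker method, with Euclidean distances. Fix $L$. Call $t$ *good* if the pattern of $c_n$ on $t+\Lambda_M$ differs from that on $t'+\Lambda_M$ for every other $t'$ within distance $L$.

A finite row of slots in a background of zeros shows that, for every $u\ne0$, some finite pattern prevents $c_n$ from having period $u$. Under $\theta$-positivity, this pattern is absent from $m$ disjoint places with probability exponentially small in $m$. So the origin is good with probability tending to $1$ as $M\to\infty$, uniformly over $\theta$-positive fields.

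Go through the finitely many patterns on $\Lambda_M$ in a fixed order. Mark each good site showing the current pattern unless an earlier mark lies within distance $L$. This is a local coding. Marks are more than $L$ apart, and every good site is within $L$ of one.

Assign each site to its nearest mark within distance $L$, breaking ties lexicographically, and make the remaining sites singletons. Up to boundary points, the cell of a mark consists of the lattice points of a convex body containing a ball of radius $L/2$. Only a fraction $O(r'/L)$ of them have an $r'$-ball that leaves the cell. Take $L$ large and then $M$ large. ∎

### 4.4. Stability

The next lemma converts stability into a small correction of the potential. The size of the correction does not depend on the accuracy required.

**Lemma 4.3.** *Let $C$ be an ergodic $(g,\mathsf d)$-stable field in $\kappa(\Omega)$. There are local functions $\psi_j$ such that*
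$$\|\psi_j\circ\kappa\|\le2\|\mathsf d\|,\qquad\operatorname{def}_{g+\psi_j}(C)\le5/j.$$
*If $\operatorname{def}_{g+\psi_j}(V^j)\to0$ along a subsequence, then along it $V^j\to C$ in law and in entropy.*

*Proof.* Let $\mu$ be the law of $C$, and write $\nu\varphi=\int\varphi\,d\nu$. Let $\mathsf d^{(N)}$ be the average of $\mathsf d$ over $\Lambda_N$. Let $T_N(\nu)$ be the optimal transport cost, for $\mathsf d^{(N)}$, between the $\Lambda_N$-marginals of $\mu$ and $\nu$. Then
$$\limsup_{N\to\infty}\ \max_\nu\,[\Pi_g(\nu)-T_N(\nu)]\le\Pi_g(\mu).$$
To see this, take maximizers $\nu_N$ and average their optimal couplings over translations. Along a subsequence we obtain a stationary coupling of $\mu$ with $\lim\nu_N$, of cost $\lim T_N(\nu_N)$. Stability and upper semicontinuity give the bound.

By Kantorovich duality and the minimax theorem, for some $N$ there is a $1$-Lipschitz function $\varphi$ for $\mathsf d^{(N)}$ such that
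$$\Pi_g(\nu)+\nu\varphi\le\Pi_g(\mu)+\mu\varphi+1/j\qquad\text{for all }\nu.$$

For $M$ large, consider the patterns on $\Lambda_M$ whose empirical mean of $\varphi$, and whose empirical law of $\Lambda_j$-patterns, are within $1/j$ of those of $\mu$. Let $\Delta_j$ be the $\mathsf d^{(M)}$-distance to this set. The ergodic theorem gives $\mu\Delta_j\le1/j$ for large $M$. The Lipschitz property gives $\nu\varphi\ge\mu\varphi-\nu\Delta_j-2/j$ for all $\nu$, again for large $M$. With $\psi_j=-2\Delta_j$ we obtain
$$\Pi_{g+\psi_j}(\nu)\le\Pi_g(\mu)+3/j-\nu\Delta_j,\qquad\Pi_{g+\psi_j}(\mu)\ge\Pi_g(\mu)-2/j.$$
This bounds the deficiency. The norm bound holds because $\Delta_j$ is $1$-Lipschitz for $\mathsf d^{(M)}$.

If $\operatorname{def}_{g+\psi_j}(V^j)\to0$, the same inequalities give $\mathbb E\Delta_j(V^j)\to0$. As $\mathsf d$ is a fixed metric on a finite set, the definition of $\Delta_j$ implies $V^j\to C$ in law. Since $\psi_j\le0$, we also have $\liminf\Pi_g(V^j)\ge\Pi_g(C)$. With upper semicontinuity, this gives convergence of the entropies. ∎

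**Lemma 4.4.** *Let $\kappa$ reduce a potential on $\Omega$ to $g$, let $\mathsf d$ be a metric, and let $C$ be a coding of $W$ and a noise $\zeta$ with values in $\kappa(\Omega)$. There is another such coding $C^*$ such that*
$$\mathbb E\,\mathsf d(C_0,C_0^*)\le\operatorname{def}_g(C)+h(W)$$
*and, for every field $C'$ in $\kappa(\Omega)$ jointly stationary with $(W,C^*)$,*
$$\Pi_g(C'|W)\le\Pi_g(C^*|W)+\mathbb E\,\mathsf d(C_0',C_0^*).\tag{4.2}$$
*In particular, $\operatorname{def}_g(C^*)\le\|\mathsf d\|$.*

*Proof.* These codings form a complete metric space under $\mathbb E\,\mathsf d$, and $\Pi_g(\cdot|W)$ is bounded and continuous on it. Ekeland's (1974) principle gives $C^*$ such that
$$\Pi_g(C^*|W)\ge\Pi_g(C|W)+\mathbb E\,\mathsf d(C_0,C^*_0)$$
and (4.2) holds for all $C'$ in this space. The first assertion follows.

Now take an arbitrary $C'$, and let $Y'$ be its lift. Take a tiling $\tau$ by a cube $\Lambda$, coded from a new noise and covering a fraction $1-o(1)$ as $\Lambda$ grows. On each tile, independently, draw $(\tilde C,\tilde Y)$ from the conditional law of $(C',Y')_\Lambda$ given the pattern of $(W,C^*)$ there. Use constants outside the tiles, and put $C''=\kappa\tilde Y$.

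Then $\rho(C'',\tilde C)\to0$, and $(W,C^*,\tilde C)\to(W,C^*,C')$ in law. Moreover,
$$\begin{aligned}h(\tilde C|W)&\ge h(C^*|W)+h(\tilde C|C^*,W,\tau)-h(C^*|\tilde C,W,\tau)\\&\ge h(C^*|W)+\frac{H(C'_\Lambda|C^*_\Lambda,W_\Lambda)-H(C^*_\Lambda|C'_\Lambda,W_\Lambda)}{|\Lambda|}-o(1),\end{aligned}$$
and the last expression tends to $h(C'|W)$. So it suffices to prove (4.2) for $C''$, with $\Lambda$ fixed.

Approximate $C^*$ in $\rho$ by fields that use only $W$ and the first $m$ binary digits of each $\zeta_t$. Build $C''$ from the approximation, using the remaining digits as the new noise. The result belongs to our metric space, so it satisfies (4.2). Letting $m\to\infty$ proves (4.2) for $C''$.

For the last assertion, take $C'$ independent of $(W,C^*)$. ∎

For $0<b\le1$, let $u_b$ be the law on $A$ with $u_b(0)=e^bu_b(a)$ for all $a\ne0$. The next lemma is a variant of Kieffer's (1981) zero-error coding theorem in which the erasures may depend on the message.

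**Lemma 4.5.** *There is $K_0=K_0(d,|A|)>0$ with the following property. Let $(W,M)$ be ergodic, where $M$ is $\{0,1\}$-valued with mean $p$. Let $U$ be an independent i.i.d. field with law $u_b$. If $0<h(W)<K_0(bp)^2$, there is an $A$-valued coding $Z$ of $W$ such that $W$ is a coding of $(M,\,M(Z+U))$.*

*Proof.* Put $\chi(a)=\mathbf 1\{a=0\}-1/|A|$ and $\alpha=\mathbb E\chi(U_0)$, which is at least a constant times $b$. The law of $W$ has no atoms. We can therefore partition its space into events $E_i$ such that the numbers $p_i=\mathbb P(E_i,M_0=1)$ are positive and satisfy
$$p_1\ge p/2,\qquad\sum_{l>i}p_l\le\alpha p_i/10.$$
Say that a site $t$ has class $i$ if $\sigma^tW\in E_i$.

At step $i$ we define $Z$ on class $i$, a local decoder, and an event $B_i\in\sigma(W,M,U)$. Outside $B_i$ the decoder will return $W_0$, whatever the values of $Z$ on later classes. We will have $\mathbb P(B_i)<\gamma_i$, where $\gamma_i$ can be prescribed arbitrarily small. Taking $\gamma_i\to0$ proves the lemma.

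*Encoding.* Take a cube $\Lambda$ of volume $N\to\infty$ and a tiling coded from $W$ that covers a fraction $1-o(1)$. For each $W$-pattern $w$ on $\Lambda$, choose $z(w)\in A^\Lambda$ independently and uniformly. At a site $t$ of class $i$ in a tile $x+\Lambda$ with pattern $w$, set $Z_t=z(w)_{t-x}$. At the other sites of class $i$, set $Z_t=0$.

*Decoding.* For a pair $(x,w)$ with $0\in x+\Lambda$, define the score
$$S(x,w)=\frac1N\sum_{t\in x+\Lambda}M_t\,\chi\big(Z_t+U_t-z(w)_{t-x}\big).$$
The decoder maximizes the score over a list of pairs and returns $w_{-x}$. The *true* pair is the one describing the tile of the origin.

For $i=1$, the list uses the subpatterns of the entropy-typical patterns on $\Lambda-\Lambda$. It has at most $\exp(N(2^dh(W)+o(1)))$ members, and contains the true pair with probability tending to one.

For $i>1$, list the pairs that disagree with the output of decoder $i-1$ at no more than $2^{d+1}\gamma_{i-1}N$ sites. Apply the ergodic theorem to $B_{i-1}$. With probability tending to one, the true pair is listed, and every listed pair disagrees with $W$ at no more than $2^{d+2}\gamma_{i-1}N$ sites. The pairs with this last property form a family that does not depend on $z$. Its exponential growth rate in $N$ tends to $0$ with $\gamma_{i-1}$.

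*The scores.* Condition on $(W,M,U)$. For a false pair, each term of class at most $i$ has mean zero, since $z(w)_{t-x}$ is uniform and independent of $Z_t$. At most $2^d$ tiles meet $x+\Lambda$, so each entry of $z$ affects at most $2^d+1$ terms. By the bounded differences inequality, these terms contribute at most $\alpha p_i/4$ in absolute value, except with probability $2\exp(-K\alpha^2p_i^2N)$, where $K=K(d)>0$. The same bound applies to the terms of class below $i$ for the true pair. A union bound covers all the relevant pairs if $K_0$, respectively $\gamma_{i-1}$, is small enough.

The mean ergodic theorem holds uniformly over the cubes $x+\Lambda$ containing the origin, as one sees by approximating them with unions of smaller cubes. Hence later classes contribute at most $\alpha p_i/10+o(1)$ in absolute value to any score, while class $i$ contributes $\alpha p_i+o(1)$ to the true score. The true pair therefore wins with probability tending to one. Fix a large $N$ and a choice of $z$ for which the failure probability is below $\gamma_i$. ∎

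**Lemma 4.6.** *Assume the hypotheses of Lemma 3.2(2). Let $W$ be ergodic, take $C^*$ from Lemma 4.4, and let $p$ be its density of slots of depth $k$. Suppose that $0<h(W)<K_0(bp)^2$. Writing the letters $Z+U$ of Lemma 4.5 in these slots gives a field $C^+$ in $\kappa^+(\Omega)$ such that:*

* *$C^+$ is Bernoulli over $W$, and $W$ is a coding of its $c_k$-component;*
* *$C^+$ is $(g^+,\mathsf d^+)$-stable, where $\mathsf d^+=\mathsf d+b\,\mathbf 1\{\text{the $c_k$-components differ}\}$.*

*Proof.* Only stability needs proof. Put $\ell(c,z)=-\log(|A|u_b(c-z))$ for $c\in A$, and $\ell(c,z)=0$ for $c\in\{*,\circ\}$. The oscillation of $\ell$ is $b$. For any field $V=(C',c')$ in $\kappa^+(\Omega)$, bounding entropy by cross-entropy gives
$$\Pi_{g^+}(V|W)\le\Pi_g(C'|W)+\mathbb E\,\ell(c_0',Z_0),$$
with equality for $V=C^+$. Together with (4.2), this yields
$$\Pi_{g^+}(V|W)\le\Pi_{g^+}(C^+|W)+\mathbb E\,\mathsf d^+(V_0,C_0^+).$$
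Finally, $h(V)\le h(W)+h(V|W)$. Equality holds for $C^+$, because $W$ is a coding of it. ∎

### 4.5. The stages

*Proof of Proposition 3.4.* We may assume $\varepsilon<1$. We first move the entropy in both directions.

Obtain $X^1$ from $X$ by redrawing each letter uniformly with probability $\varepsilon/8$. Since $H(X_F)\ge|F|h$ for finite $F$, we have $h(X^1)>h$. Obtain $X^0$ by writing zeros outside an independent tiling by large cubes that covers a fraction $1-\varepsilon/8$. Then $h(X^0)\le(1-\varepsilon/8)h+o(1)<h$. For $u\in[0,1]$, let $X^u$ use $X^1$ with probability $u$ and $X^0$ otherwise, independently at each site.

Choose $s$ large. At independently chosen, well separated places of very small positive density, overwrite $X^u$ with a fixed pattern that forces slots of depths $0$ and $1$. Then redraw all slot letters independently, from $q_{1/2}$ at depth $0$ and uniformly at other depths. These operations change an arbitrarily small fraction of the sites, and the result is $\rho$-continuous in $u$. Hence some $u$ gives a field $Y$ with $h(Y)=h$ and $\rho(X,Y)<\varepsilon/2$.

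Let $\kappa$ erase all slot letters. It reduces $f_1=0$ to $\mathbf 1\{0\text{ is a slot}\}\log|A|$, and $Y$ is the lift of $C=\kappa Y$ for $\phi_{1/2}$.

For each $j$, use (T1) to split $X$ as $(\hat W^j,\xi^j)$ with $0<h(\hat W^j)\le j^{-2}$. Then $X$ and $C$ are codings of $\hat W^j$ and a noise. Apply Lemma 4.4 with $\mathsf d$ equal to $j$ times the discrete metric. It gives $\rho(C,C^*)\to0$. For large $j$, Lemma 4.6 therefore applies with $k=1$ and $b=j^{-1/2}$.

The lift $\hat Y^j$ of $C^+$ for $\phi_{1/2}$ can be coupled so that $\rho(\hat Y^j,Y)\to0$, and so its entropy tends to $h$. Replacing $1/2$ by $\beta$ changes this entropy by $H(q_\beta)-H(q_{1/2})$ times the density of depth $0$, and that density has a positive limit. A parameter tending to $1/2$ thus makes the entropy exactly $h$. This gives a stage $1$. Lemma 4.1, applied over $\hat W^j$, realizes its lift as an invertible coding of $X$ at distance less than $\varepsilon$. ∎

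*Proof of Proposition 3.5.* We construct a sequence of stages indexed by $j$, and then take $j$ large.

*Step 1: $Y^n$ has full support.* Stability and (3.1) give a constant $K$ such that
$$h(V)\le h(Y^n)+K\rho(V,Y^n)\qquad\text{for all fields $V$ in }\Omega.$$
Suppose that a finite pattern $w$ has probability zero. Choose sites independently with probability $\epsilon$, and discard those that are close to another chosen site. Write $w$ at the remaining set $\tau$, and call the result $V$.

Every occurrence of $w$ in $V$ overlaps an inserted one, so occurrences have density $O(\epsilon)$. The pair $(Y^n,\tau)$ is determined by $V$ and a bounded amount of data at each occurrence. Therefore
$$h(V)\ge h(Y^n)+h(\tau)-O(\epsilon)\ge h(Y^n)+\epsilon\log(1/\epsilon)-O(\epsilon).$$
As $\rho(V,Y^n)=O(\epsilon)$, this is a contradiction. In particular, slots of depths $0$ and $n+1$ have positive density in $Y^n$.

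*Step 2: the new potential.* Take the functions $\psi_j$ of Lemma 4.3 for $C^n$. Put
$$f_{n+1}=f_n+\psi_j\circ\kappa_n,\qquad F^j=\phi_{\beta_n}+f_{n+1}.$$
We claim that, along any subsequence,
$$\operatorname{def}_{F^j}(V^j)\to0\quad\Longrightarrow\quad V^j\to Y^n\text{ in law and in entropy}.\tag{4.3}$$
Indeed, $\kappa_nV^j\to C^n$ in law and in entropy by Lemma 4.3. The gap in (3.1) also tends to zero, so
$$h(V^j)=h(\kappa_nV^j)+\mathbb Eg_n(\kappa_nV^j)-\mathbb E(\phi_{\beta_n}+f_n)(V^j)+o(1).$$
By upper semicontinuity, every limit point attains equality in (3.1). It is therefore the lift $Y^n$, and the display gives convergence of the entropies.

By (4.3), there is $\delta_n>0$ such that (b) holds for all large $j$.

*Step 3: shielding most sites.* Apply Lemma 4.2 to $\kappa_n(\Omega)$, the function $g_n+\psi_j$ and the component $c_n$. Take $r'$ equal to $r$ plus the radius of $\kappa_n$. Then $\kappa=\kappa'\circ\kappa_n$ reduces $f_{n+1}$ to a local function $g$.

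Both $\kappa$ and $f_{n+1}$ are blind to depth $0$ and to depths above $n$, and $\kappa$ retains $c_n$. By Lemma 3.2, $\kappa_{n+1}=(\kappa,c_{n+1})$ reduces $f_{n+1}$ to $g_{n+1}=g^+$.

Put $R_n=(n+4)(2s+1)$. Suppose that neither $y$ nor any modification of it at the origin has a slot of depth at least $n$ within distance $R_n$ of the origin. Then these modifications leave $c_n$, $c_{n+1}$ and the cells unchanged. If the $r'$-ball about the origin also lies in one cell, they change $\kappa_ny$ only at interior sites, and so $y\in O_{n+1}$.

A slot of depth at least $n$ prescribes at least $n$ letters away from the origin. Hence (c) holds with
$$a_n=1/n+(2R_n+1)^d(1-\theta)^n.$$

*Step 4: the new field.* Use (T1) to split $W^n$ as $(\hat W^j,\xi^j)$ with $0<h(\hat W^j)\le j^{-2}$. Realize $W^n$, $C^n$ and $Y^n$ as codings of $\hat W^j$ and a noise. Put $b=j^{-1/2}$, and define on the alphabet of $\kappa(\Omega)$
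$$\mathsf d=b\,\mathbf 1\{\text{the $c_n$-components differ}\}+\frac b{|\kappa|}\,\mathbf 1\{\text{the symbols differ}\}.$$
Apply Lemma 4.4 to $C=\kappa'C^n$, whose deficiency is at most $5/j$. The $c_n$-components of $C$ and $C^*$ then differ with probability at most
$$(5/j+j^{-2})/b\longrightarrow0.\tag{4.4}$$

Also $\operatorname{def}_g(C^*)\le\|\mathsf d\|\le b(|c_n|+1)\to0$. By (4.3), applied to the lift of $C^*$, its density of depth $n+1$ has a positive limit. Lemma 4.6 therefore applies for large $j$, with $k=n+1$. Set
$$C^{n+1}=C^+,\qquad W^{n+1}=\hat W^j,\qquad\mathsf d_{n+1}=\mathsf d^+.$$
Then $\|\mathsf d_{n+1}\|\le b(|c_n|+1+|c_{n+1}|)\to0$.

By stability, the lift $\hat Y^j$ of $C^+$ for $F^j$ has deficiency at most $\|\mathsf d_{n+1}\|$. By (4.3), it converges to $Y^n$ in law and in entropy. As in the previous proof, a parameter $\beta_{n+1}$ tending to $\beta_n$ as $j\to\infty$ makes its entropy exactly $h$. We keep the name $\hat Y^j$ for the adjusted field, which still converges to $Y^n$ in law. We now have a stage $n+1$ satisfying (a)–(c).

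*Step 5: the isomorphism.* The field $W^n$ is a coding of $c_nY^n$, and $\rho(c_n\hat Y^j,c_nY^n)\to0$ by (4.4). Approximate this coding by local ones and use the convergence in law of $\hat Y^j$. This gives
$$(W^n,\hat Y^j)\to(W^n,Y^n)\quad\text{in law}.$$
These pairs are ergodic. Their entropies converge too, by upper semicontinuity and the bound $h(W^n,\hat Y^j)\ge h=h(W^n,Y^n)$.

By (T2), there are couplings over $W^n$ with $\rho(Y^n,\hat Y^j)\to0$. They are also couplings over $\hat W^j$, which is a coding of $W^n$. Both $Y^n$ and $\hat Y^j$ are Bernoulli over $\hat W^j$, determine $\hat W^j$, and have entropy $h$. Lemma 4.1 gives (d).

For (d′), obtain $\hat W^j$ in Step 4 by splitting $X'$, and start Lemma 4.4 from a constant field. The rest of Step 4 is unchanged except for (4.4), which was used only in Step 5. By (T2), $\hat Y^j$ is isomorphic to the product of $\hat W^j$ and an i.i.d. field. So is $X'$, and their entropies agree. They are therefore isomorphic. ∎

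### 4.6. Passage to the limit

Given a stage $1$, put
$$K_1=\|\phi_{\beta_1}+f_1\|+2\|\mathsf d_1\|+1,\qquad\theta=e^{-K_1}/|A|.$$
A *run* is an infinite sequence of stages obtained from Proposition 3.5 with this $\theta$, using (d) or (d′) at each step, with
$$\eta=\eta_n\le\tfrac13\,2^{-n}\min(1,\delta_1,\dots,\delta_n).$$

**Lemma 4.7.** *Along every run there is $Q\in\mathcal G$ such that $D(Q,Y^n)\le1/n$ for all $n$.*

*Proof.* By (a), the potentials $\phi_{\beta_n}+f_n$ converge modulo constants to a potential $F$, with
$$\|F\|\le K_1,\qquad\|F-\phi_{\beta_n}-f_{n+1}\|\le\delta_n.$$
Equilibria of $F$ exist by upper semicontinuity. Each has deficiency at most $\delta_n$ for $\phi_{\beta_n}+f_{n+1}$, so by (b) it is within $1/n$ of $Y^n$. Hence there is exactly one, say $Q$. It is ergodic because $\Pi_F$ is affine.

For local potentials, the equilibria are exactly the stationary Gibbs laws (the Dobrushin–Lanford–Ruelle theorem; Georgii, 1988, Chapter 15). A weak limit of such laws for $\phi_{\beta_n}+f_n$ is both an equilibrium and a Gibbs law for $F$. Thus $Q$ is Gibbs.

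Conversely, let $V$ be a stationary Gibbs field for $F$, and let $F'$ be local with $\|F-F'\|\le\epsilon$. The conditional probabilities for $F$ and $F'$ on a cube $\Lambda$ differ by a factor at most $e^{\epsilon|\Lambda|}$. For $F'$ they equal
$$\exp\Big(\sum_{t\in\Lambda}F'(\sigma^ty)-|\Lambda|\sup\Pi_{F'}+o(|\Lambda|)\Big),$$
uniformly in $y$. It follows that $\operatorname{def}_{F'}(V)\le\epsilon$. Letting $\epsilon\to0$ shows that $V$ has law $Q$.

It remains to show that contexts are finite. By (c), for $m\ge n$ the configuration $\kappa_my$ is determined by $\kappa_ny$ and the letters of depth above $n$. On $O_n$, changing the letter at the origin therefore affects no translate of $f_{m+1}-f_m$ for $m\ge n$. On this set, $\gamma$ coincides with the conditional law for the local potential $f_n+\lim_m\phi_{\beta_m}$. Since $O_n$ depends on finitely many coordinates, $R<\infty$ on $O_n$. Finally, $Q$ is $\theta$-positive, so $Q(O_n)\to1$. ∎

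*Proof of Theorem 2.2.* If $h(X)=\log|A|$, then $X$ is uniform i.i.d. and we take $Y=X$. Otherwise, apply Proposition 3.4 with $\varepsilon/2$ and build a run using (d). All the $Y^n$ are then invertible codings of $X$.

Once $Y^n$ is chosen, take a function of $k_n\geq1$ of its coordinates that equals $X_0$ with probability at least $1-1/n$. Choose the subsequent tolerances so that
$$\sum_{m\ge n}\eta_m<\min\{\varepsilon/2,\ 1/(nk_n)\}.$$
Then $Y^n$ converges in $\rho$ to a coding $Y$ of $X$ with $\rho(X,Y)<\varepsilon$. The same function, applied to $Y$, equals $X_0$ with probability at least $1-2/n$. So the coding is invertible. Its law belongs to $\mathcal G$ by Lemma 4.7. ∎

*Proof of Corollary 2.3.* Redrawing each letter uniformly with a small probability turns any ergodic field into a nearby ergodic field of positive entropy. Apply Theorem 2.2 to the latter. ∎

*Proof of Theorem 2.4.* Suppose that $P_0,P_1\in\mathcal G$ have the same entropy $h$ and that $J(P_0)\ne J(P_1)$. Then $0<h<\log|A|$. Take balls $B_0,B_1$ about these two values, at positive distance from each other. Let $J_k$ be a consistent estimator.

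Given $i\in\{0,1\}$ and finitely many stages of a run, use (d′) to make the next lift isomorphic to $P_i$. Continue as in the proof of Theorem 2.2. The limit $Q'\in\mathcal G$ is isomorphic to $P_i$, so $Q'(J_k\in B_i)>3/4$ for some $k$, which we may take as large as we wish.

By Lemma 4.7, every run that shares the first $n+1$ stages with this one has its limit within $2/n$ of $Q'$. For large $n$, all these limits give $\{J_k\in B_i\}$ probability greater than $2/3$. Keep those $n+1$ stages and repeat with $1-i$.

This produces a run whose limit $Q\in\mathcal G$ satisfies $Q(J_k\in B_i)>2/3$ for infinitely many $k$, for each $i$. So $J_k$ does not converge in probability to a constant under $Q$, a contradiction. ∎

*Proof of Theorem 2.5.* Let $\omega$ be uniform on $[0,1]$ and set
$$X_t^\alpha=\mathbf 1\{\omega+t_1\alpha\bmod1<1/2\}.$$
Let $\alpha$ range over an uncountable set that, together with $1$, is linearly independent over the rationals. These fields are ergodic. Any two have only the independent stationary coupling, so their $\bar d$-distance is $1/2$.

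By Corollary 2.3, $(\mathcal G,\bar d)$ is therefore not separable. A sequence of estimators takes only countably many values, and consistency would put $\mathcal G$ in their $\bar d$-closure. ∎

## Discussion

Positivity, continuity, almost surely finite contexts and uniqueness of the stationary phase together exclude no ergodic dynamics of finite positive entropy. No ergodic field lies at positive $\bar d$-distance from the fields that satisfy them. Theorems 2.4 and 2.5 show that two basic limits of inference under ergodicity alone remain under these assumptions.

The recoding depends on the law of the field, and the proof gives no bound on the tail of the context radius or on the modulus of continuity. Uniqueness is asserted among stationary Gibbs laws. It cannot hold in general among all Gibbs laws, since that would imply mixing.
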